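# Existence and stability of dynamic network loading with spillback for second-order traffic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the *dynamic network loading* (DNL) problem has a global entropy solution when each link obeys a second-order traffic model in which all drivers share the free speed of the link. The class includes a standard phase-transition model, the collapsed generalized Aw–Rascle–Zhang model, and the Aw–Rascle–Zhang model with a speed limit. The network and the degrees of its junctions are arbitrary, routes and driver attributes are conserved through junctions, and queues spill back. The data may contain vacuum and need be neither small nor of bounded variation. Where streams mix, we assume that adding vehicles to a stream increases the road space it occupies. The key step is a rigidity theorem showing that a junction cannot sustain oscillations through the waves that return to it. We also show that gridlock cannot form in finite time. On networks of merges and diverges, the path delay operator is upper semicontinuous at all integrable departure rates and continuous at generic ones. An example shows that it can be multivalued.

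## 1. Introduction

Dynamic traffic assignment describes how travelers' choices of route and departure time interact with congestion. Each such model rests on a *dynamic network loading* (DNL) procedure, which turns departure rates into a traffic evolution and so defines the *path delay operator*. Before equilibria can be studied, one must know that the loading exists and how it responds to a change in the departures.

Han, Piccoli and Friesz (2015) treat the second question for the Lighthill–Whitham–Richards (LWR) model with spillback, on networks of merges and diverges and under bounded-variation hypotheses. They leave second-order models open. They suggest that vacuum obstructs the Aw–Rascle–Zhang (ARZ) model, and that phase-transition models might be tractable if the density is kept away from its maximum.

In a second-order model each driver carries an attribute $w$ that affects the speed–density relation (Aw and Rascle, 2000; Zhang, 2002; Lebacque et al., 2007):
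$$\partial_t\rho+\partial_x(\rho v)=0,\qquad \partial_t(\rho w)+\partial_x(\rho wv)=0,\qquad v=\mathcal V(\rho,w).\tag{1}$$
Many junction Riemann solvers have been designed for (1); see Garavello and Piccoli (2006), Herty and Rascle (2006), Haut and Bastin (2007) and Balzotti et al. (2020).

Much less is known about the Cauchy problem. Garavello and Piccoli (2006) treat small perturbations of equilibria at one junction. Colombo, Goatin and Piccoli (2010) obtain existence on general networks for a phase-transition model in which no driver attribute is carried through the free phase. For a model that does carry it, Garavello and Marcellini (2020) obtain global solutions with large variation at a node with one incoming road. The closest work on general junctions is that of Balzotti et al. (2024). They derive wave-front tracking estimates and identify the main obstacle: a wave emitted by a junction can return to it and increase the variation of the flow. For first-order models, data of unbounded variation have been handled at buffered junctions (Bressan and Nguyen, 2015) and at uncongested diverges (Dovetta et al., 2021). We know of no large-data existence theorem for (1) on networks with merges at which the attribute is conserved.

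This paper gives such a theorem for arbitrary finite networks, without estimating total variation. Compensated compactness controls oscillations inside the links. It does not control them at a junction, where there is a feedback loop. The flows determine the mixture entering a link, the mixture determines the waves sent back, and these waves determine the flows. We show that the boundary entropy inequalities rule out oscillations in this loop.

Two hypotheses delimit the result. The free speed of a link must be the same for all drivers, so the ARZ model is covered only with a speed limit. Where streams mix, a monotonicity condition is required. It always holds for the mixing law of Herty and Rascle (2006), and it holds for plain averaging of $w$ when the drivers are not too dissimilar.

The main contributions are:

- global existence of entropy solutions on arbitrary networks, for large measurable data with vacuum (Theorem 5.5);
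- a rigidity theorem for junctions of any degree (Theorem 4.1);
- a lower bound on the speed, so that staying away from the jam density is a conclusion and not an assumption (Theorem 5.1);
- strong stability of the solution set and continuity properties of the delay operator (Theorem 5.6 and Corollary 5.7), with an example showing that uniqueness can fail.

Section 2 introduces the link model, and Section 3 formulates the DNL problem. Section 4 studies the junction. Section 5 proves the main results, and Section 6 concludes. Background material and the longer proofs are in the appendices.

## 2. Second-order dynamic network loading

### 2.1. Traffic composition and the speed–density law

Let $\mathcal T$ be a compact metric space of driver types. A type may record a path and a value of $w$. A *stream* is a finite nonnegative measure $m$ on $\mathcal T$, with mass $|m|$. A *composition* is a probability measure $\mu$ on $\mathcal T$. Measures carry the weak topology, so the set $K$ of compositions is compact, convex and metrizable.

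Each link is an interval $[0,L]$ with a free speed $V$ and a function $R(v,\mu)$, the density of traffic of composition $\mu$ moving at speed $v$. We omit the link index when possible. The letters $c,C$ denote positive constants that depend only on the network.

**(F)** The function $R:[0,V]\times K\to[0,\infty)$ is continuous, and its difference quotients in $v$ lie between two negative constants. The spacing $1/R(\cdot,\mu)$ is strictly convex on $[0,V)$. The function $R(V,\cdot)$ is either identically zero or everywhere positive.

The convexity is equivalent to strict concavity of the flow–density curve at speeds below $V$. If $R(V,\cdot)>0$, the model has a *free phase*: traffic of lower density also moves at speed $V$.

We describe both cases by one *state* $u\in[0,U]$. Without a free phase, put $U=V$. With a free phase, put $U=V+1$ and $R(u,\mu)=(U-u)R(V,\mu)$ for $u>V$. The speed, flow and spacing are
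$$v(u)=\min\{u,V\},\qquad Q(u,\mu)=v(u)R(u,\mu),\qquad \sigma(u,\mu)=1/R(u,\mu).$$
Thus $u=0$ is a jam, $u=U$ is vacuum, and $c(U-u)\le R(u,\mu)\le C(U-u)$.

### 2.2. The link demand and supply

On $(0,V)$ we have $Q'=(\sigma-u\sigma')/\sigma^2$ almost everywhere, and the numerator is strictly decreasing. Hence $Q(\cdot,\mu)$ increases strictly up to a critical state $u^c(\mu)\le V$ and decreases strictly afterwards. The function $u^c$ is continuous and takes values in $(0,U)$. Let $\delta_*>0$ be its minimum over all links and compositions.

The demand and supply are
$$d(u,\mu)=Q(\max\{u,u^c(\mu)\},\mu),\qquad s(u,\mu)=Q(\min\{u,u^c(\mu)\},\mu).$$
We measure the load that a stream places on a link by
$$G(u,m)=\frac{|m|}{Q(u,m/|m|)},\qquad \Gamma(u,m)=\frac{|m|}{s(u,m/|m|)}=\min_{u'\le u}G(u',m).$$
Here $G$ is defined for $0<u<U$ and $\Gamma$ for $0<u\le U$. Both vanish at $m=0$.

**(M)** On every link that can receive traffic from two or more upstream links or origins, $G(u,m)<G(u,m')$ whenever $m\le m'$ and $m\ne m'$.

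The function $\Gamma$ inherits this property. Assumptions (F) and (M) are in force throughout.

### 2.3. Models covered

The following laws define a density $R_0(v,w)$ with the properties in (F), for $w\in[w_{\min},w_{\max}]$:

- the phase-transition model $v=\min\{V,w\chi(\rho)\}$ of Colombo, Marcellini and Rascle (2010), with $V<w_{\min}$, $\chi'<0$ and $\rho\chi(\rho)$ strictly concave;
- the ARZ model with a speed limit, $v=\min\{V,w-\rho^\gamma\}$, with $V<w_{\min}$ and $\gamma>0$;
- the collapsed generalized ARZ model of Fan et al. (2017).

There are two standard ways to pass to mixtures. The first is $R(v,\mu)=R_0(v,\int w\,d\mu)$, which gives system (1) on every link. Differentiation shows that (M) then holds if $(w_{\max}-w_{\min})|\partial_wR_0|<R_0$ wherever $R_0>0$.

The second is the homogenized law $1/R(v,\mu)=\int d\mu/R_0(v,w)$ of Bagnerini and Rascle (2003) and Herty and Rascle (2006). Here $G$ is linear in $m$, so (M) always holds.

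## 3. Dynamic network loading formulated as a differential algebraic system

### 3.1. Within-link dynamics

Traffic on a link is described by a Lipschitz cumulative count $N(t,x)$, a measurable composition $\mu(n)$ attached to each vehicle label $n$, and a state $u(t,x)$. We require
$$\rho:=-\partial_xN=R(u,\mu(N)),\qquad q:=\partial_tN=Q(u,\mu(N))\qquad\text{a.e.}\tag{2}$$
By the chain rule, $\partial_t(\rho f(\mu))+\partial_x(qf(\mu))=0$ for every continuous $f$. This contains (1) and the conservation of each path flow. Initial data $(u^0,\mu^0)(x)$, with density $\rho^0$, are imposed through $N(0,x)=\int_x^L\rho^0$ and $\mu(N(0,x))=\mu^0(x)$ where $\rho^0>0$.

We require $u$ to have *strong traces* $u^{in}(t)$ and $u^{out}(t)$. At $x=0$ this means
$$\frac1\varepsilon\int_0^\varepsilon|u(\cdot,x)-u^{in}|\,dx\to0\quad\text{in }L^1_{loc},$$
and similarly at $x=L$. The second equation in (2) must also hold at both ends, with these states.

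For $0<\kappa<U$, define
$$A_\kappa=\frac{R(u,\mu)-R(\kappa,\mu)}{R(\kappa,\mu)},\qquad B_\kappa=\frac{Q(u,\mu)-Q(\kappa,\mu)}{R(\kappa,\mu)},$$
$$X_\kappa=(A_\kappa,B_\kappa),\qquad Y_\kappa=(\eta_\kappa,\psi_\kappa)=\mathbf 1_{u<\kappa}X_\kappa .$$
Assumption (F) gives
$$c\,\frac{|\kappa-u|}{U-\kappa}\le \operatorname{sgn}(\kappa-u)A_\kappa,\qquad |X_\kappa|\le C\,\frac{|\kappa-u|}{U-\kappa}.\tag{3}$$
The field $X_\kappa$ is divergence free in $(t,x)$, because
$$X_\kappa=(-\partial_xZ_\kappa,\partial_tZ_\kappa),\qquad Z_\kappa=\int_0^{N}\sigma(\kappa,\mu(n))\,dn+x-v(\kappa)t.\tag{4}$$
The *entropy condition* on a time interval $[0,T)$ is
$$\iint Y_\kappa\cdot\nabla\varphi+\int\eta_\kappa^0\,\varphi(0,x)\,dx+\int\psi_\kappa^{in}\varphi(t,0)\,dt-\int\psi_\kappa^{out}\varphi(t,L)\,dt\ge0\tag{5}$$
for all $\kappa$ and all nonnegative $\varphi\in C^1_c([0,T)\times[0,L])$. Superscripts indicate the initial data and the traces. If $R$ does not depend on $\mu$, these are Kružkov's inequalities. For the ARZ model, entropies of this form are used by Andreianov et al. (2016).

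### 3.2. Boundary conditions at nodes, origins and destinations

An origin has a departure rate $h\ge0$ in $L^1_{loc}$, an initial queue $H(0)\ge0$, and a prescribed composition $\mu(n)$ for its $n$-th vehicle. Put $H(t)=H(0)+\int_0^th$. The count $N(t)$ of released vehicles is Lipschitz and nondecreasing, with $N(0)=0$. The queue $H-N$ must be nonnegative.

The *entrances* of a node are its incoming links and the origins attached to it. Entrance $i$ has a priority $\pi_i>0$. For each outgoing link $j$ it has a continuous turning probability $\alpha_{ij}:\mathcal T\to[0,1]$. We require $\sum_j\alpha_{ij}\le1$, with equality for origins. The remaining vehicles have reached their destination and leave. This covers both prescribed routes and fixed distribution matrices.

If the entrances discharge flows $q_i$ with compositions $\mu_i$, the stream sent to $j$ is
$$m_j(q)=\sum_iq_i\,\alpha_{ij}\mu_i .$$
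We use the following terms.

- Entrance $i$ *feeds* $j$ if $\alpha_{ij}\mu_i\ne0$.
- An incoming link is *held* if $u_i^{out}<u_i^c(\mu_i)$, that is, if its outflow is below its demand. An origin is held if its queue is positive.
- An outgoing link is *saturated* if $u_j^{in}\le u_j^c(\mu_j)$, that is, if its inflow equals its supply.
- A *bottleneck* of $i$ is a saturated link $j$, fed by $i$, such that $q_l/\pi_l\le q_i/\pi_i$ for all $l$ that feed $j$.

For almost every $t$ we require:

**(J1)** The stream $q_j\mu_j$ entering each outgoing link equals $m_j(q)$.

**(J2)** Every held entrance has a bottleneck.

For the LWR model these conditions give the merge and diverge rules of Daganzo (1995), which are the rules used by Han, Piccoli and Friesz (2015). At a general node they give a rule of the type studied by Tampère et al. (2011).

### 3.3. The complete system

**Definition 3.1.** A *solution* of the DNL problem satisfies the conditions of Section 3.1 on every link and those of Section 3.2 at every node.

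Almost every time is a *Lebesgue time*: (2) holds there for almost every $x$, and it is a Lebesgue point of $t\mapsto\eta_\kappa(t,\cdot)\in L^1$ for all links and rational $\kappa$. At such a time, (5) splits into an inequality before that time and one after it. A solution can therefore be restarted at a Lebesgue time, or joined there to any solution that starts from its current state. Labels are shifted by constants when this is done.

We say that *data converge* if the initial class densities $\rho^0\mu^0$ converge in measure and, at each origin, $H(0)$ converges, $h$ converges in $L^1_{loc}$, and $\mu$ converges locally in measure on the labels of the limit. We say that *solutions converge* if, on bounded time intervals, the counts converge uniformly, the compositions converge in measure as functions of the label, and the states and node flows converge in $L^1$.

### 3.4. Calculation of path travel times

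Let $\mathcal T=\mathcal P$ be a finite set of paths without repeated links. Each carries a driver attribute, and a path may be listed with several attributes. The network is initially empty. Departure rates $h=(h_p)\in L^1_+(0,T)^{\mathcal P}$ determine the origin data by the first-in-first-out rule.

Let $E_p(t)$ be the number of type-$p$ vehicles that have left the last link of $p$ by time $t$. The travel time for a departure at time $t$ is
$$D_p(t)=\inf\Big\{t':E_p(t')\ge\int_0^th_p\Big\}-t ,\tag{6}$$
which may be infinite. This formula is meaningful for almost every $t$ with $h_p(t)>0$.

We represent the *path delay operator* by the set $\mathcal D(h)$ of arrival curves $(E_p)$ of all solutions. Arrival curves carry the topology of locally uniform convergence on $[0,\infty)$.

## 4. Stability of the junction model

### 4.1. The Riemann solver

Fix compositions $\mu_i$, demands $d_i\ge0$, and outgoing states $\bar u_j>0$. The demand of an origin may be infinite.

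Set $q_i=\pi_i\theta$ and raise $\theta$ from zero. Freeze $q_i$ when it reaches $d_i$. Freeze all entrances that feed $j$ when $\Gamma_j(\bar u_j,m_j(q))$ reaches $1$. Continue with the unfrozen entrances. This is the progressive filling procedure for max-min fair allocations (Bertsekas and Gallager, 1992).

The output $q^*$ satisfies $q_i^*\le d_i$ and $\Gamma_j\le1$. Moreover, each $i$ with $q_i^*<d_i$ feeds a link with $\Gamma_j=1$ at which $q_i^*/\pi_i$ is maximal among the feeders.

### 4.2. An example of non-uniqueness

Two origins of equal priority merge into one initially empty link, which ends at a destination. The law is $v=\min\{1,\bar w-\rho\}$, where $\bar w$ is the mean attribute and $w\in\{2,11/4\}$.

Assumption (F) holds, $u^c\equiv1$, and the capacity is $\bar w-1$. The load $G(u,m)$ is a multiple of $|m|^2/\int(w-v)\,dm$ with $v=v(u)$. So (M) holds, because $11/4-v<2(2-v)$ for $v\le1$.

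Origin 1 has $w=2$ and is either *on*, with rate $1/2$, or *off*. Origin 2 has rate $2$. The flow from origin 2 that brings the link exactly to capacity is as follows.

| | origin 2 releases $w=2$ | origin 2 releases $w=11/4$ |
|---|---|---|
| origin 1 on | $1/2$ | $1$ |
| origin 1 off | $1$ | $7/4$ |

The table defines an equation $\dot y=f(t,y)$ for the count $y$ of origin 2. Any solution with $y(0)=0$ gives a DNL solution. Indeed, origin 1 has no queue, and the link is a bottleneck of origin 2. All vehicles move at speed $1$, so (5) holds with equality.

Put $\gamma=8/7$. Divide each interval $[\gamma^n,\gamma^{n+1}]$, $n\in\mathbb Z$, into four equal parts. Define $y$ by $y(0)=0$ and $\dot y=1/2,\,1,\,7/4,\,1$ on these parts. Let origin 1 be on during the first two parts. Give the label $y(t)$ the attribute $11/4$ during the two middle parts, and the attribute $2$ otherwise. Then $y$ solves the equation, $y(\gamma t)=\gamma y(t)$, and $f(\gamma t,\gamma y)=f(t,y)$.

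Now start from $\tilde y(1)=y(1)+\varepsilon$, with $\varepsilon>0$ small. The gap $\tilde y-y$ is doubled at the first change of attribute and multiplied by $4/7$ at the second. Switching origin 1 leaves it unchanged. Hence $\tilde y(\gamma)=\gamma\tilde y(1)$, and $\tilde y$ extends by scaling to a second solution with $\tilde y(0)=0$.

Cut off the departures at a time $T>L$ and continue both solutions by Theorem 5.5 below. They have different arrival curves. Thus bounded departure rates can make $\mathcal D$ multivalued at a simple merge. Related examples for first-order models with oscillating turning ratios are due to Bressan and Yu (2015).

### 4.3. Absence of oscillations at a junction

In the next theorem, the random variables represent possible oscillations of approximate solutions at one instant. The numbers $d_i$ and $\bar u_j$ come from the limit on the adjacent links. Condition (d) is a boundary entropy inequality in the sense of Dubois and LeFloch (1988).

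**Theorem 4.1 (Rigidity of the junction).** *Fix $\mu_i,d_i,\bar u_j$ as in Section 4.1. Let $q_i\ge0$ and $u_j\in[\delta,U_j]$ be bounded random variables, where $\delta>0$. Assume that, for all $i$ and $j$:*

(a) *almost surely, either $G_j(u_j,m_j(q))=1$, or $m_j(q)=0$ and $u_j=U_j$;*

(b) *almost surely, if $q_i<d_i$ then $i$ has a bottleneck, with saturation determined by the states $u_j$;*

(c) *$\mathbb E q_i\le d_i$ and $\mathbb E\,\Gamma_j(\bar u_j,m_j(q))\le1$;*

(d) *$\mathbb E\big[\mathbf 1_{u_j<\kappa}\big(G_j(\kappa,m_j(q))-1\big)\big]\ge0$ for $0<\kappa<v_j(\bar u_j)$.*

*Then $q=q^*$ almost surely.*

*Proof.* See Appendix B.1. ∎

## 5. Existence and continuity of the delay operator

We first bound the speed from below. We then state a compactness result on a short time interval and construct approximations to which it applies. The length $\tau$ of that interval is chosen so that $\tau/L$ is small on every link. The required smallness depends only on the network, so the argument can be repeated indefinitely.

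### 5.1. An estimate of the minimum speed

**Theorem 5.1.** *There is $\beta\in(0,1)$, depending only on the network, with the following property. If the initial states are at least $\delta\in(0,\delta_*]$, then every solution satisfies*
$$v(u(t,x))\ge\delta\,\beta^{\,1+2t/\tau}\qquad\text{a.e.}$$
*In particular, the jam density is not reached in finite time.*

*Proof.* See Appendix B.2, which adapts the supply estimate of Han, Piccoli and Friesz (2015). ∎

### 5.2. Compactness of approximate solutions

**Definition 5.2.** An *approximating sequence* on $[0,\tau]$ consists of counts $N^k$, compositions $\mu^k$, states $u^k$, boundary states, and vector fields $X^k_\kappa,Y^k_\kappa$ with the following properties.

**(S1)** The data converge. The counts are uniformly Lipschitz. All states, including the boundary states, have a common positive lower bound.

**(S2)** For each $\kappa$, the fields are bounded in $L^\infty$, with $\operatorname{div}X^k_\kappa=0$ and $\operatorname{div}Y^k_\kappa\le0$. The difference between $X^k_\kappa$ and the field (4) built from $(N^k,\mu^k)$ tends weakly to zero.

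**(S3)** For each $\kappa$, both $Y^k_\kappa-\mathbf 1_{u^k<\kappa}X^k_\kappa$ and the distance from $X^k_\kappa$ to the rectangle $A_\kappa(u^k,K)\times B_\kappa(u^k,K)$ tend to zero in $L^1$.

**(S4)** The flow at each end of a link is $Q$ evaluated at the boundary state and composition. Inequality (5) holds with $Y^k_\kappa$ and these boundary values, up to an error that tends to zero for each $\varphi$.

**(S5)** Queues are nonnegative, and (J1) and (J2) hold. The times at which an origin counts as held may be chosen freely, subject to one condition. At all other times its queue is at most $\varepsilon^k(t)$ and its outflow is at least $h(t)-\varepsilon^k(t)$, where $h$ is the limit rate and $\varepsilon^k\to0$ in $L^1$.

Call a node *regular* if it has one entrance, or if each of its $\alpha_{ij}$ is identically zero or everywhere positive. Merges, diverges and junctions with a fixed distribution matrix are regular.

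**Proposition 5.3.** *Consider an approximating sequence. At each entrance of a non-regular node, assume also that the set of links fed by $\mu^k(n)$ converges in measure to the set fed by $\mu(n)$, for the labels specified by the data. Then a subsequence converges on $[0,\tau]$ to a solution with the limit data.*

*Proof.* See Appendices B.3 and B.4. ∎

### 5.3. A cell transmission scheme

**Proposition 5.4.** *For any data with initial states bounded away from zero, there is a sequence that satisfies the hypotheses of Proposition 5.3 and has these limit data.*

*Proof.* See Appendix B.5. The scheme keeps vehicles in order within each cell, as in Daganzo (1995), so compositions are transported without numerical diffusion. ∎

### 5.4. Final proofs of existence and continuity

**Theorem 5.5 (Global existence).** *Consider any finite network satisfying (F) and (M). Let the departure rates be locally integrable, the compositions measurable, and the initial data measurable with speeds bounded away from zero. Then the DNL problem has a solution on $[0,\infty)$.*

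*Proof.* Propositions 5.3 and 5.4 give a solution on $[0,\tau)$. Choose a Lebesgue time in $(\tau/2,\tau)$. By Theorem 5.1, the state at that time is again admissible as data. Solve from this state and join the two solutions. Each repetition advances time by at least $\tau/2$. ∎

The theorem includes the initially empty network, since vacuum has speed $V$. It does not require the nodes to be regular.

**Theorem 5.6 (Stability).** *Suppose in addition that all nodes are regular. Let a sequence of data converge, with a common positive lower bound on the initial speeds. Then every sequence of corresponding solutions has a subsequence that converges to a solution with the limit data.*

*Proof.* By Theorem 5.1, the solutions form an approximating sequence on $[0,\tau]$, so Proposition 5.3 applies. Along a further subsequence, $u^k(t_1,\cdot)$ converges in $L^1$ for almost every $t_1$. Choose such a $t_1\in(\tau/2,\tau)$ that is a Lebesgue time for all the solutions and for their limit. By Lemma A.1, the class densities at time $t_1$ converge in measure. Restart at $t_1$, repeat, and take a diagonal subsequence. ∎

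**Corollary 5.7 (Continuity of the delay operator).** *Suppose that all nodes are regular.*

1. *The set $\mathcal D(h)$ is nonempty and compact for every $h\in L^1_+(0,T)^{\mathcal P}$.*
2. *If $h^k\to h$ in $L^1$ and $E^k\in\mathcal D(h^k)$, a subsequence converges to some $E\in\mathcal D(h)$. Along it, $D_p^k(t)\to D_p(t)$ in $[0,\infty]$ for almost every $t$ with $h_p(t)>0$.*
3. *The map $\mathcal D$ is continuous in the Hausdorff metric at every $h$ where it is single valued, and on a residual set of $h$.*

*Proof.* By Lemma A.1, convergence of path departure rates implies convergence of the origin data. Theorems 5.5 and 5.6 then give item 1 and the first claim of item 2.

Generalized inverses of convergent monotone functions converge at each continuity point of the limit inverse, also along convergent arguments. The limit inverse has countably many discontinuities. The times with $h_p(t)>0$ for which $\int_0^th_p$ is one of them form a null set. With (6), this proves item 2.

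Thus $\mathcal D$ is upper semicontinuous, and hence continuous where it is single valued. Finally, an upper semicontinuous map into the nonempty compact subsets of a metric space is continuous on a residual set (Fort, 1951). ∎

**Remark 5.8.** A common free speed cannot be dropped from Theorem 5.6. Take $v=w-\rho$, and let a platoon of mass $\varepsilon$ with $w=1$ enter just ahead of light traffic with $w=2$. The platoon cannot leave before time $L$, and neither can the traffic behind it. For $\varepsilon=0$, the first vehicles leave at time $L/2$. See Godvik and Hanche-Olsen (2008) on the instability of the ARZ model at vacuum.

## 6. Conclusion

Second-order network loading with spillback has global entropy solutions on arbitrary networks under (F) and (M). Returning waves may increase total variation, but Theorem 4.1 shows that they do not destroy compactness.

The results also address the question left by Han, Piccoli and Friesz (2015) about phase-transition models. Starting from an empty network, no assumption on the maximal density is needed. On networks of merges and diverges, the delay operator is upper semicontinuous at all integrable departure rates. By Section 4.2, it need not be single valued at all of them.

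Several questions are not settled here. The existence proof does not cover driver-dependent free speeds, flow–density curves with a straight congested branch, or mixing laws that violate (M). We do not prove uniqueness for data of bounded variation, and we make no claim about the existence of user equilibria.

## Appendix A. Mathematical background

### A.1. Weak convergence tools

We use three standard facts.

*Young measures.* A sequence of measurable maps into a compact metric space has a subsequence that generates a Young measure. Closed constraints satisfied by the sequence hold almost surely under that measure. The measure is a Dirac mass almost everywhere exactly when the subsequence converges in measure.

*The div–curl lemma* (Tartar, 1979; Murat, 1981). Suppose two sequences of planar vector fields converge weakly-\* in $L^\infty$ and have nonpositive divergence. Then their determinant converges in distributions to the determinant of the limits.

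*Normal traces* (Chen and Frid, 1999; Ambrosio et al., 2000, Theorem 2.56). A bounded field with nonpositive divergence in an open rectangle has a finite divergence measure. On each side it has a bounded normal trace for which the Gauss–Green formula holds. This trace is the weak-\* limit of the averages of the normal component over thin boundary strips. At almost every boundary point, the divergence measure of a ball of radius $\varepsilon$ is $o(\varepsilon)$.

### A.2. Vehicle labels

**Lemma A.1.** *Let $n^k\to n$ uniformly, where $n^k,n$ are monotone absolutely continuous functions on a bounded interval. Let $\mu^k,\mu$ be measurable maps into a compact metric space. Then $\mu^k\to\mu$ in measure on the range of $n$ if and only if*
$$f(\mu^k(n^k))\,\dot n^k\to f(\mu(n))\,\dot n$$
*in distributions for every continuous $f$.*

*Proof.* After integration and a change of variables, the second condition says that $f(\mu^k)\rightharpoonup f(\mu)$ on the range of $n$. This holds for all $f$ exactly when the Young measure of $\mu^k$ is the Dirac mass at $\mu$. ∎

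We use two consequences. Strong convergence of streams or class densities gives convergence of compositions as functions of the label. Conversely, suppose the compositions converge and the $\dot n^k$ are uniformly bounded. Under the Young measure of $(\dot n^k,\mu^k(n^k))$, the second component then equals $\mu(n)$ whenever the first is nonzero.

### A.3. Averaged laws

An *averaged law* is a function $\bar\sigma(\kappa)=\int\sigma(\kappa,\mu)\,d\varpi(\mu)$, where $\varpi$ is a probability measure on $K$. Put $\bar R=1/\bar\sigma$, $\bar R(U)=0$ and $\bar Q=v\bar R$.

The field $X_\kappa$ formed with $\bar R$ at a state $u<U$ is the average of $X_\kappa(u,\mu)$ with weight $\sigma(u,\mu)/\bar\sigma(u)$. Hence (3) holds for averaged laws, and $\bar R$ is bi-Lipschitz. The function $\bar\sigma$ is strictly convex on $[0,V)$, so $\bar Q'\neq0$ almost everywhere, as in Section 2.2. In a free phase, $\bar R(u)=(U-u)\bar R(V)$.

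## Appendix B. Technical proofs

### B.1. Proof of Theorem 4.1

We follow the stages of the solver. Suppose that $q_i=q_i^*$ almost surely for every entrance already frozen. Let $q(\theta)$ have these values at the frozen entrances and the values $\pi_i\theta$ at the others. Let $\theta^*$ be the next freezing level.

The loads $G_j$ and $\Gamma_j$ increase strictly with the flow of each feeder of $j$. This follows from (M), or from homogeneity if only one entrance can feed $j$.

Let $\theta_0$ be the essential infimum of $\min q_i/\pi_i$, the minimum being over unfrozen entrances. Steps 1 and 2 show that $\theta_0\ge\theta^*$. Suppose instead that $\theta_0<\theta^*$.

**[Step 1].** Let $\mathcal S$ be the compact support of the law of $(q,u)$. On $\mathcal S$ we have $q\ge q(\theta_0)$.

Choose points of $\mathcal S$ that satisfy (a) and (b), and at which an unfrozen entrance $i$ has $q_i/\pi_i\to\theta_0$. Eventually $q_i<\pi_i\theta^*\le d_i$, so $i$ has a bottleneck $j$. Passing to a subsequence, we may assume that $i$ and $j$ are fixed and that the points converge.

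Since $q_i/\pi_i$ is maximal among the feeders of $j$, the limit point has
$$m_j(q)=m^0:=m_j(q(\theta_0)).$$
The inflow of a saturated link with state at least $\delta$ is bounded below, so $m^0\ne0$. Put $\mu^0=m^0/|m^0|$. The value $a$ of $u_j$ at the limit point satisfies
$$a\le u_j^c(\mu^0),\qquad G_j(a,m^0)=1 .$$
The unfrozen entrance $i$ feeds $j$, and $\theta_0<\theta^*$. Therefore $\Gamma_j(\bar u_j,m^0)<1$, which forces
$$a<\min\{\bar u_j,u_j^c(\mu^0)\}\le v_j(\bar u_j).$$

**[Step 2].** Since $m_j(q)\ge m^0\ne0$ on $\mathcal S$, the identity $G_j(u_j,m_j(q))=1$ holds throughout $\mathcal S$. At a point of $\mathcal S$ with $u_j\le a$,
$$1=G_j(u_j,m_j(q))\ge G_j(u_j,m^0)\ge G_j(a,m^0)=1 .$$
So $m_j(q)=m^0$ at every such point, and the critical state of its composition exceeds $a$.

By compactness, there is $\kappa\in(a,v_j(\bar u_j))$ such that the critical state exceeds $\kappa$ at every point of $\mathcal S$ with $u_j<\kappa$. At those points
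$$G_j(\kappa,m_j(q))<G_j(u_j,m_j(q))=1 .$$
The event $\{u_j<\kappa\}$ has positive probability, because $\mathcal S$ contains a point with $u_j=a$. This contradicts (d).

**[Step 3].** We now have $q\ge q(\theta^*)$ almost surely. If an unfrozen entrance has $\pi_i\theta^*=d_i$, then (c) gives $q_i=d_i$ almost surely. If $\Gamma_j(\bar u_j,m_j(q(\theta^*)))=1$, then (c) and strict monotonicity give $q_i=q_i(\theta^*)$ almost surely for every feeder of $j$. Every entrance frozen at this stage therefore has $q_i=q_i^*$ almost surely, which completes the induction. ∎

### B.2. Proof of Theorem 5.1

**[Step 1].** Let $\rho_*>0$ be the least critical density in the network, and let $\rho^*$ be the greatest jam density. Let $\pi_*$ be the least value of $\pi_i/\sum_l\pi_l$ over all entrances of all nodes. Put $\beta=\pi_*\rho_*/\rho^*$.

Suppose that $u_j^{in}\ge\delta$ on all outgoing links of a node. A saturated link then has inflow at least $\delta\rho_*$. By (J1) and (J2), a held entrance has $q_i\ge\pi_*\delta\rho_*$. A held link thus has $u_i^{out}\ge q_i/\rho^*\ge\beta\delta$. A link that is not held has $u_i^{out}\ge\delta_*$.

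**[Step 2].** By (3), $|\psi_\kappa|\le\Lambda\eta_\kappa$ for a constant $\Lambda$. We require $\Lambda\tau<L$ and $V\tau<L$ on every link.

Since $\delta\le\delta_*$, we have $\psi_\delta\le0$ in every state. Also $\eta^0_\delta=0$. Applying (5) on the region $x<L-\Lambda t$ gives $\eta_\delta=0$ there. Hence all traces $u^{in}$ are at least $\delta$ on $[0,\tau]$.

By Step 1, all traces $u^{out}$ are at least $\beta\delta$. For $\kappa=\beta\delta$, the initial and boundary terms in (5) therefore vanish. It follows that $u\ge\beta\delta$ on $[0,\tau]$. Restarting at Lebesgue times spaced between $\tau/2$ and $\tau$ apart proves the theorem. ∎

### B.3. Two lemmas on a single link

**Lemma B.1.** *On an open set, let $X^k_\kappa,Y^k_\kappa$ be bounded in $L^\infty$ for each $\kappa$, with $\operatorname{div}X^k_\kappa=0$ and $\operatorname{div}Y^k_\kappa\le0$. Suppose that (S3) holds locally and that*
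$$X^k_\kappa\rightharpoonup\bar X_\kappa=(\rho\bar\sigma(\kappa)-1,\;q\bar\sigma(\kappa)-v(\kappa)),$$
*where $\bar\sigma$ is an averaged law that may depend on the point. Let $u^k$ generate a Young measure $\langle\cdot\rangle$, and put $\bar u=\langle u\rangle$.*

*Then almost everywhere this measure is either a Dirac mass or supported in $[V,U]$, and $(\rho,q)=(\bar R(\bar u),\bar Q(\bar u))$. Moreover $Y^k_\kappa\rightharpoonup\mathbf 1_{\bar u<\kappa}\bar X_\kappa$ for $\kappa<V$. This convergence holds for all $\kappa$ on the set where the measure is a Dirac mass.*

*Proof.* Pass to a subsequence along which $Y^k_\kappa\rightharpoonup\bar Y_\kappa$ for rational $\kappa$. For $\kappa<\kappa'$, (S3) shows that the determinant of $Y^k_\kappa$ and $Y^k_{\kappa'}-X^k_{\kappa'}$ tends to zero in $L^1_{loc}$. By the div–curl lemma, $\bar Y_\kappa$ and $\bar Y_{\kappa'}-\bar X_{\kappa'}$ are parallel.

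Let $[a,b]$ be the convex hull of the support at a point, and suppose that $a<\min\{b,V\}$. For rational parameters in $(a,b)$, both kinds of vector have positive first component, by (3). All of them therefore have one common slope $\lambda$. Subtracting the two vectors with the same parameter gives
$$(q-\lambda\rho)\,\bar\sigma(\kappa)=\kappa-\lambda\qquad\text{for rational }\kappa\in(a,\min\{b,V\}).$$
This is impossible, because $\bar\sigma$ is strictly convex. The first claim follows.

If the measure is a Dirac mass, then $|\bar X_\kappa|\le C|\kappa-\bar u|/(U-\kappa)$. Letting $\kappa\to\bar u$ identifies $\rho$ and $q$. This includes $\bar u=U$, since $\bar\sigma(\kappa)\to\infty$ as $\kappa\to U$.

In the remaining case there is a free phase, and for every composition
$$X_\kappa=\frac{\kappa-u}{U-\kappa}\,(1,V)\qquad\text{if }u,\kappa\ge V.\tag{7}$$
Hence $\bar X_V=(V-\bar u)(1,V)$, which again identifies $\rho$ and $q$.

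Finally, up to an error tending to zero in $L^1_{loc}$,
$$|Y^k_\kappa-\mathbf 1_{\bar u<\kappa}X^k_\kappa|\le C\,|\mathbf 1_{u^k<\kappa}-\mathbf 1_{\bar u<\kappa}|\,\frac{|u^k-\kappa|}{U-\kappa}.$$
The right side tends to zero in the stated cases. ∎

The next proof follows the blow-up method of Vasseur (2001).

**Lemma B.2.** *Let $(N,\bar u)$ satisfy (2) for a measurable family of averaged laws $\bar\sigma(\cdot,n)$, with $\bar u\ge\delta>0$. Form $X_\kappa,Y_\kappa$ with these laws, and suppose that $\operatorname{div}Y_\kappa\le0$ for $\kappa<V$.*

*Then at each end of the link $\bar u$ has a strong trace $u^b$, and the boundary flow $q^b=\partial_tN$ equals $\bar Q(u^b,N)$. For every $\kappa\in(0,U)$, the averages of $\psi_\kappa$ over thin boundary strips converge weakly to*
$$\mathbf 1_{u^b<\kappa}\big(q^b\,\bar\sigma(\kappa,N)-v(\kappa)\big).\tag{8}$$

*Proof.* We treat $x=0$; the other end is handled in the same way.

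**[Step 1].** For rational $\kappa<V$, let $\psi^b_\kappa$ be the weak trace of $\psi_\kappa$. Almost every $t_0$ has the following properties:

- it is a Lebesgue point of $q^b$ and of all these $\psi^b_\kappa$;
- each corresponding divergence measure gives mass $o(\varepsilon)$ to the ball of radius $\varepsilon$ about $(t_0,0)$;
- if $q^b(t_0)>0$, then $n_0=N(t_0,0)$ is a Lebesgue point of $\bar\sigma(\kappa,\cdot)$ for all rational $\kappa$, and hence for all $\kappa$.

Fix such a $t_0$ and put
$$u^\varepsilon(t,x)=\bar u(t_0+\varepsilon t,\varepsilon x),\qquad N^\varepsilon(t,x)=\frac{N(t_0+\varepsilon t,\varepsilon x)-n_0}{\varepsilon}.$$

Suppose first that $q^b(t_0)=0$. Since $q\ge v(\delta)\rho$, we have $N(t-x/v(\delta),0)\le N(t,x)\le N(t,0)$. Thus $N^\varepsilon\to0$ locally uniformly. The rescaled density then tends to zero in $L^1_{loc}$, so $u^\varepsilon\to U$.

**[Step 2].** Suppose that $q^b(t_0)>0$, and write $\bar R,\bar Q$ for the law at $n_0$. Along a subsequence, $N^\varepsilon$ converges locally uniformly. By (4), the rescaled fields then satisfy the hypotheses of Lemma B.1 with this constant law. Along a further subsequence, $v(u^\varepsilon)$ therefore converges in $L^1_{loc}$ to a function $v^\infty$.

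For rational $\kappa<V$ and $\varphi\in C^1_c(\mathbb R\times[0,\infty))$, the Gauss–Green formula becomes
$$\iint\mathbf 1_{v^\infty<\kappa}\Big[(\bar R(\kappa)-\bar R(v^\infty))\varphi_t+(\bar Q(\kappa)-\bar Q(v^\infty))\varphi_x\Big]=b(\kappa)\int\varphi(t,0)\,dt,$$
where $b(\kappa)=\bar R(\kappa)\psi^b_\kappa(t_0)$. The left side is Lipschitz in $\kappa$, so $b$ has a Lipschitz extension.

Differentiate in $\kappa$, using a countable dense set of test functions. For almost every $\kappa<V$,
$$\iint\mathbf 1_{v^\infty<\kappa}\big[\bar R'(\kappa)\varphi_t+\bar Q'(\kappa)\varphi_x\big]=b'(\kappa)\int\varphi(t,0)\,dt .$$
This is a transport equation with constant coefficients and constant boundary data. Its characteristics cross the boundary, because $\bar Q'(\kappa)\ne0$. Hence $\mathbf 1_{v^\infty<\kappa}=-b'(\kappa)/\bar Q'(\kappa)$ almost everywhere. So $v^\infty$ is a constant that depends on $t_0$ but not on the subsequence.

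In both cases, $v(u^\varepsilon)$ converges in $L^1_{loc}$ to a constant. Integrating over $t_0$ and using continuity of translations in $L^1$ shows that $v(\bar u)$ has a strong trace.

**[Step 3].** If there is a free phase, let $\kappa\uparrow V$ and use (7). This gives $(\partial_t+V\partial_x)(\bar u-V)^+\le0$. Thus $(\bar u-V)^+$ is monotone along almost every line of slope $V$, and so it has a strong trace. Therefore $\bar u=v(\bar u)+(\bar u-V)^+$ has a strong trace $u^b$.

By (4), the strip averages of $B_\kappa$ converge weakly to $q^b\bar\sigma(\kappa,N)-v(\kappa)$. By (3), this limit has modulus at most $C|\kappa-u^b|/(U-\kappa)$. Letting $\kappa\to u^b$ gives $q^b=\bar Q(u^b,N)$. Finally, (3) gives
$$|\psi_\kappa-\mathbf 1_{u^b<\kappa}B_\kappa|\le C\,\frac{|\bar u-u^b|}{U-\kappa},$$
which proves (8). ∎

### B.4. Proof of Proposition 5.3

**[Step 1: weak limits].** Pass to a subsequence along which all counts converge uniformly and all states and compositions generate Young measures. On each link, the Young measure of $\mu^k(n)$ defines averaged laws $\bar\sigma(\cdot,n)$. By Lemma A.1, this measure is a Dirac mass on the labels present initially.

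The potentials (4) converge uniformly, so Lemma B.1 applies. Lemma B.2 then provides traces $\bar u^{in},\bar u^{out}$ of the mean state $\bar u$. Since $q\le V\rho$ and $V\tau<L$, only labels present initially leave a link before time $\tau$.

Inequality (5) passes to the limit, with $Y_\kappa$ and the two boundary fluxes replaced by their weak limits. By (4), the corresponding relation for $(X_\kappa,A_\kappa,B_\kappa)$ is an equality. Hence the limit inequality also holds for $Y_\kappa-X_\kappa$.

**[Step 2: the free phase].** We claim that $u^k$ converges in measure on $\{x>Vt\}$. We also claim that it converges on the whole link if the entering stream converges in measure. Without a free phase, both claims follow from Lemma B.1. Suppose there is one.

Label the lines of slope $V$ by $\xi=x-Vt$. Let $z(\xi)$ be the value of the limit potential $Z_V$ at the point where the line enters the domain. Put $u_*(\xi)=V+z'(\xi)$.

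On $t=0$ we have $u_*=V-A_V$. On $x=0$, the function $u_*$ is the weak limit of the boundary values of $V-B_V/V$. This limit is strong if the entering stream converges in measure. By (7), both $V-A_V$ and $V-B_V/V$ equal $u$ whenever $u\ge V$.

Apply the limit inequality for $Y_\kappa-X_\kappa$, with $\kappa\in[V,U)$. By (7), along almost every line under consideration, the function $\langle(u-\kappa)^+\rangle$ is nonincreasing and
$$\langle(u-\kappa)^+\rangle\le(u_*(\xi)-\kappa)^+ .\tag{9}$$

Where $\langle(u-V)^+\rangle=0$, the Young measure is a Dirac mass by Lemma B.1. Where it is positive, it is positive on the earlier part of the same line. On that part $q=V\rho$, so $(\partial_t+V\partial_x)Z_V=0$. Hence $Z_V(t,x)=z(x-Vt)$ almost everywhere on this set.

Lipschitz functions have equal gradients almost everywhere on the set where they agree. Since $\partial_xZ_V=\bar u-V$ there, we get $\bar u=u_*$. By (9), $u\le u_*$ almost surely. A random variable that never exceeds its mean is constant, which proves both claims.

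**[Step 3: the Young measure at a node].** Fix a node. For each $k$ and $t$, record its flows, boundary states and compositions. Record also, as discrete variables, which entrances are held and which links they feed. The records lie in a compact space, since the flow of an origin is bounded by the outgoing capacities. Let $\mathbb E$ denote expectation under their Young measure at a typical time $t$.

Put $\bar q_i=\mathbb Eq_i$. Discard the entrances with $\bar q_i=0$. For the others, let $\bar\mu_i$ be the limit composition at the label currently leaving. By Lemma A.1, $\mu_i=\bar\mu_i$ almost surely on $\{q_i>0\}$. So (J1) and (S4) give hypothesis (a) of Theorem 4.1, with the compositions $\bar\mu_i$.

By Step 1 of Appendix B.2, an entrance recorded as held has flow bounded away from zero. It also has a bottleneck with respect to the compositions $\bar\mu_i$, for the following reasons.

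- If the node has one entrance, a saturated link has positive inflow and is therefore fed by it.
- At any other regular node, the feeding relation does not depend on the compositions.
- At a non-regular node, apply Lemma A.1 to the pair consisting of $\mu_i^k$ and the set of links it feeds. The recorded relation then agrees with that of $\bar\mu_i$ on $\{q_i>0\}$. Entrances with zero flow do not affect the bottleneck condition.

**[Step 4: the remaining hypotheses].** The boundary inequalities below hold at almost every $t$ for rational $\kappa$. By continuity they then hold for all $\kappa$ in the stated ranges.

For an incoming link, put
$$\kappa=\max\{\bar u_i^{out},u_i^c(\bar\mu_i)\}<U_i,\qquad d_i=Q_i(\kappa,\bar\mu_i).$$
Then $\bar q_i\le d_i$. By Step 2, the states converge strongly near the exit. Concentrate the test function at $x=L$ in the limit inequality for $Y_\kappa-X_\kappa$, and use (8). This gives
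$$\mathbb E\big[\mathbf 1_{u_i>\kappa}(1-q_i/d_i)\big]\le0 .$$
The integrand is positive on $\{u_i>\kappa\}$, so $u_i\le\kappa$ almost surely. If the link is not recorded as held, then $u_i^c(\bar\mu_i)\le u_i\le\kappa$, and hence $q_i\ge d_i$.

For an origin, put $d_i=\infty$ if the limit queue is positive, and $d_i=h(t)$ otherwise. In the latter case $\bar q_i=h(t)$ for almost every such $t$. By (S5), an origin not recorded as held has $q_i\ge d_i$. With Step 3, this proves (b) and the first half of (c).

For an outgoing link, put $\bar u_j=\bar u_j^{in}$. Concentrating the test function at $x=0$ in the limit of (5), and using (8), gives $\mathbb E\psi_\kappa\ge0$ for $\kappa<v_j(\bar u_j)$. This is (d).

By (4), $v_j(\kappa)\,\mathbb E\,G_j(\kappa,m_j)=\bar q_j\,\bar\sigma_j(\kappa,N)$ for all $\kappa$. If $\bar u_j<U_j$, Lemma B.2 gives $\mathbb E\,G_j(\bar u_j,m_j)=1$, and so $\mathbb E\,\Gamma_j(\bar u_j,m_j)\le1$. If $\bar u_j=U_j$, the same bound holds because no inflow exceeds capacity. This completes (c).

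**[Step 5: conclusion].** Theorem 4.1 shows that the node flows converge in measure to $q^*$. The entering streams therefore converge in measure to $m_j(q^*)$, which gives (J1).

By Lemma A.1, the compositions converge on the new labels as well. Every averaged law is thus the law of a single composition. By Step 2, $u^k\to\bar u$ in $L^1$ on each link. Lemmas B.1 and B.2 now give (2), the strong traces, and (5) for all $\kappa$.

It remains to check (J2). A discarded link has trace $U$ and is not held. A discarded origin has no queue, since otherwise it would be recorded as held and would have positive flow. Any other held entrance has $q_i^*<d_i$. By Section 4.1, it feeds a link with $\Gamma_j(\bar u_j,m_j(q^*))=1$ at which $q_i^*/\pi_i$ is maximal. The inflow of that link equals its supply, so it is a bottleneck. ∎

### B.5. Proof of Proposition 5.4

We use the Godunov flux
$$g(a,b,\mu)=\min\{d(a,\mu),s(b,\mu)\}.$$
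It is nonincreasing in $a$, nondecreasing in $b$, and uniformly Lipschitz in both. It equals $Q(\kappa,\mu)$ for some $\kappa$ between $a$ and $b$. Steps 2 and 4 adapt the entropy inequality of Crandall and Majda (1980) and the weak variation estimate for monotone schemes (Eymard et al., 2000).

**[Step 1: the scheme].** Divide each link into $k$ cells of length $\Delta x=L/k$, and put $\Delta t=\tau/k$. Choose $\delta\in(0,\delta_*]$ with $u^0\ge\delta$.

Consider the triple formed by $u^0$, $\mu^0$ and the set of links fed by $\mu^0$. Approximate it in measure by functions that are constant on cells and take values in its range. Approximate the origin compositions by step functions in the same way. By Lemma A.1, this gives the convergence of data and feeding sets required in Proposition 5.3.

Let $N_l(t)$ be the count at $x=l\Delta x$. Cell $l\in\{1,\dots,k\}$ contains the labels $[N_l,N_{l-1})$. Put
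$$e_l(\kappa)=\int_{N_l}^{N_{l-1}}\sigma(\kappa,\mu(n))\,dn-\Delta x .$$
The state $u_l$ is $U$ if the cell is empty. Otherwise it is the zero of the increasing function $e_l$; Step 3 shows that this zero exists. Then $e_l(\kappa)/\Delta x$ is an average of values $A_\kappa(u_l,\mu)$, so it satisfies the bounds (3).

During a time step, freeze the states $u_l$. At interior interfaces solve
$$\dot N_l=g(u_l,u_{l+1},\mu(N_l)).\tag{10}$$
At each node, apply the solver of Section 4.1 with the current compositions. An incoming link has demand $d(u_k,\mu(N_k))$, and an outgoing link has state $u_1$. The demand of an origin is its queue at the start of the step divided by $\Delta t$. An origin counts as held when its flow is below this demand. Labels entering link $j$ receive the composition $m_j/|m_j|$.

A cell contains at least $c(U-u_l)\Delta x$ vehicles and releases at most $C(U-u_l)\Delta t$ in one step. For small $\tau/L$, it releases only labels that it held at the start of the step. Compositions are right-continuous step functions, so all rates are constant between finitely many events. Where a composition is undefined, the flow is zero and any value may be used.

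Define boundary states as follows.

- At an exit, $u_{k+1}=\max\{u_k,u^c\}$ if the flow equals the demand. Otherwise $u_{k+1}$ is the state below $u^c$ with that flow.
- At an upstream end, $u_0=\min\{u_1,u^c\}$ if the flow equals the supply. Otherwise $u_0$ is the state above $u^c$ with that flow.

Then (10) holds also for $l=0$ and $l=k$, the boundary states carry the boundary flows, and (J1) and (J2) hold. From the second step on, the demand of an origin is at least the mean of $h$ over the previous step. If it is not held, its queue at the start of the step is $O(\Delta t)$. This gives (S5).

**[Step 2: the entropy inequality].** At an interface with current composition $\mu$, put
$$F_\kappa(a,b)=\sigma(\kappa,\mu)\big(g(a,b,\mu)-Q(\kappa,\mu)\big),\qquad \Psi_\kappa(a,b)=F_\kappa(a\wedge\kappa,b\wedge\kappa).$$
The function $F_\kappa$ has the monotonicity of $g$, vanishes at $(\kappa,\kappa)$, and has Lipschitz constant $C/(U-\kappa)$.

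Consider a cell with state $u$ and neighbors $a,b$. Primes denote values after the step, and integrals are over the step. Each flux uses the composition at its own interface. Then
$$e'=e+\int\big[F_\kappa(a,u)-F_\kappa(u,b)\big]\,dt .$$
Put $M=e^++\int[\Psi_\kappa(a,u)-\Psi_\kappa(u,b)]\,dt$. Replacing $a\wedge\kappa$ and $b\wedge\kappa$ by $\kappa$ can only decrease $M$. So can replacing them by $a$ and $b$. These two replacements give
$$M\ge e^+-C\Delta t\,\frac{(\kappa-u)^+}{U-\kappa},\qquad M-e'\ge e^--C\Delta t\,\frac{(u-\kappa)^+}{U-\kappa}.$$
By (3), both right sides are nonnegative for small $\tau/L$. Hence
$$(e')^+\le e^++\int\big[\Psi_\kappa(a,u)-\Psi_\kappa(u,b)\big]\,dt.\tag{11}$$

At the ends of the link,
$$\Psi_\kappa(u_k,u_{k+1})\ge\psi_\kappa(u_{k+1}),\qquad \Psi_\kappa(u_0,u_1)\le\psi_\kappa(u_0).\tag{12}$$
Indeed, if $u_{k+1}<\kappa$, then $g(u_k\wedge\kappa,u_{k+1})\ge g(u_k,u_{k+1})=Q(u_{k+1})$. If $u_{k+1}\ge\kappa$, then $g(u_k\wedge\kappa,\kappa)\ge Q(\kappa)$. The second inequality follows in the same way from $g(u_0,u_1)=Q(u_0)$.

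**[Step 3: the lower bound].** If $a,u,b\ge\kappa$ throughout a step, (11) gives $e'(\kappa)\le0$. The new state then exists and is at least $\kappa$.

As long as $u_1\ge\delta$ on every link, all states $u_0$ are at least $\delta$. By Step 1 of Appendix B.2, all states $u_{k+1}$ are then at least $\beta\delta$. By induction, after $n\le k$ steps we have $u_l\ge\delta$ for $1\le l\le k-n$, and $u_l\ge\beta\delta$ for all $l$. The scheme is therefore defined up to time $\tau$. With $N^k$ interpolated linearly in $x$, it satisfies (S1).

**[Step 4: neighboring states are close on average].** For each cell,
$$(e')^+-e^+=\big[(e')^+-\mathbf 1_{u<\kappa}e'\big]+\mathbf 1_{u<\kappa}\int\big[F_\kappa(a,u)-F_\kappa(u,b)\big]\,dt .$$
Multiply by $U-\kappa$, integrate over $\kappa\in(0,U)$, and sum over the cells.

The first bracket equals $|e'|$ for $\kappa$ between $u$ and $u'$, and vanishes otherwise. By (3), it contributes at most $C\Delta x\,|u'-u|^2$.

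An interior interface with states $a,b$ appears with the factor $(\mathbf 1_{b<\kappa}-\mathbf 1_{a<\kappa})F_\kappa(a,b)$. This equals $-|F_\kappa(a,b)|$ for $\kappa$ between $a$ and $b$, and vanishes otherwise. The interface thus contributes at most $-c\int\omega\,dt$, where
$$\omega(a,b,\mu)=\int_{a\wedge b}^{a\vee b}|g(a,b,\mu)-Q(\kappa,\mu)|\,d\kappa .$$
The two ends of the link contribute $O(\Delta t)$.

Since $Q$ is Lipschitz and takes the value $g$ between $a$ and $b$,
$$|g-Q(a)|^2+|g-Q(b)|^2\le C\omega .$$
Apply (3) to $e'(u)$, or use the bound on the cell mass if $u=U$. In either case, $\Delta x\,|u'-u|$ is at most $C$ times the sum of $\int|g-Q(u)|\,dt$ over the two interfaces of the cell. By the Cauchy–Schwarz inequality,
$$\Delta x\,|u'-u|^2\le C\,\frac{\Delta t}{\Delta x}\int(\omega_{\rm left}+\omega_{\rm right})\,dt.\tag{13}$$

For small $\tau/L$, the negative interface terms absorb these contributions, apart from $O(\Delta t)$ at the ends. The quantity $\sum_l\int(U-\kappa)e_l^+\,d\kappa$ lies between $0$ and $C$. Summing over the time steps gives
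$$\sum_l\int_0^\tau\omega_l\,dt\le C .$$
The function $\omega$ is continuous on a compact set and positive for $a\ne b$. Hence $|u_{l+1}-u_l|$, regarded as a function of $(t,x)$, tends to zero in $L^1$. By (13), so does $|u'-u|$.

**[Step 5: the fields].** On the rectangle formed by a cell and a time step, let $u^k=u_l$. Let the first component of $X^k_\kappa$ interpolate $e/\Delta x$ and $e'/\Delta x$ linearly in $t$. Let its second component interpolate, linearly in $x$, the time averages of the two fluxes $F_\kappa$. Define $Y^k_\kappa$ in the same way from $e^+$, $(e')^+$ and $\Psi_\kappa$.

Then $X^k_\kappa$ is the field (4) of the bilinear interpolant of the grid values of $Z_\kappa$. By (11), $\operatorname{div}Y^k_\kappa\le0$. This gives (S2).

For fixed $\kappa$, the two quantities in (S3) are bounded on interior cells by a constant times $|u'-u|+|a-u|+|b-u|$. The boundary cells have total area $O(\Delta x)$. So (S3) follows from Step 4.

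Finally, integration by parts and (12) give (S4). Replacing time averages by instantaneous boundary values costs only $O(\Delta t)$. ∎

## References

Ambrosio, L., Fusco, N., Pallara, D., 2000. *Functions of Bounded Variation and Free Discontinuity Problems*. Oxford University Press.

Andreianov, B., Donadello, C., Rosini, M.D., 2016. A second-order model for vehicular traffics with local point constraints on the flow. *Math. Models Methods Appl. Sci.* 26.

Aw, A., Rascle, M., 2000. Resurrection of "second order" models of traffic flow. *SIAM J. Appl. Math.* 60.

Bagnerini, P., Rascle, M., 2003. A multiclass homogenized hyperbolic model of traffic flow. *SIAM J. Math. Anal.* 35.

Balzotti, C., Briani, M., Piccoli, B., 2020. Emissions minimization on road networks via Generic Second Order Models. arXiv:2004.11202.

Balzotti, C., Bianchini, R., Briani, M., Piccoli, B., 2024. Adapting priority Riemann solver for GSOM on road networks. arXiv:2412.18560.

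Bertsekas, D., Gallager, R., 1992. *Data Networks*, 2nd ed. Prentice Hall.

Bressan, A., Nguyen, K.T., 2015. Optima and equilibria for traffic flow on networks with backward propagating queues. *Netw. Heterog. Media* 10.

Bressan, A., Yu, F., 2015. Continuous Riemann solvers for traffic flow at a junction. *Discrete Contin. Dyn. Syst.* 35.

Chen, G.-Q., Frid, H., 1999. Divergence-measure fields and hyperbolic conservation laws. *Arch. Ration. Mech. Anal.* 147.

Colombo, R.M., Goatin, P., Piccoli, B., 2010. Road networks with phase transitions. *J. Hyperbolic Differ. Equ.* 7.

Colombo, R.M., Marcellini, F., Rascle, M., 2010. A 2-phase traffic model based on a speed bound. *SIAM J. Appl. Math.* 70.

Crandall, M.G., Majda, A., 1980. Monotone difference approximations for scalar conservation laws. *Math. Comp.* 34.

Daganzo, C.F., 1995. The cell transmission model, part II: network traffic. *Transp. Res. B* 29.

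Dovetta, S., Marconi, E., Spinolo, L.V., 2021. New regularity results for scalar conservation laws, and applications to a source-destination model for traffic flows on networks. arXiv:2107.06736.

Dubois, F., LeFloch, P., 1988. Boundary conditions for nonlinear hyperbolic systems of conservation laws. *J. Differential Equations* 71.

Eymard, R., Gallouët, T., Herbin, R., 2000. Finite volume methods. In: *Handbook of Numerical Analysis* VII. North-Holland.

Fan, S., Sun, Y., Piccoli, B., Seibold, B., Work, D.B., 2017. A collapsed generalized Aw-Rascle-Zhang model and its model accuracy. arXiv:1702.03624.

Fort, M.K., 1951. Points of continuity of semi-continuous functions. *Publ. Math. Debrecen* 2.

Garavello, M., Marcellini, F., 2020. Global weak solutions to the Cauchy problem for a two-phase model at a node. *SIAM J. Math. Anal.* 52.

Garavello, M., Piccoli, B., 2006. Traffic flow on a road network using the Aw–Rascle model. *Comm. Partial Differential Equations* 31.

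Godvik, M., Hanche-Olsen, H., 2008. Existence of solutions for the Aw–Rascle traffic flow model with vacuum. *J. Hyperbolic Differ. Equ.* 5.

Han, K., Piccoli, B., Friesz, T.L., 2015. Continuity of the path delay operator for dynamic network loading with spillback. *Transp. Res. B*, doi:10.1016/j.trb.2015.09.009; arXiv:1501.04241.

Haut, B., Bastin, G., 2007. A second order model of road junctions in fluid models of traffic networks. *Netw. Heterog. Media* 2.

Herty, M., Rascle, M., 2006. Coupling conditions for a class of second-order models for traffic flow. *SIAM J. Math. Anal.* 38.

Lebacque, J.-P., Mammar, S., Haj-Salem, H., 2007. Generic second order traffic flow modelling. In: *Transportation and Traffic Theory 2007*. Elsevier.

Murat, F., 1981. L'injection du cône positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$. *J. Math. Pures Appl.* 60.

Tampère, C.M.J., Corthout, R., Cattrysse, D., Immers, L.H., 2011. A generic class of first order node models for dynamic macroscopic simulation of traffic flows. *Transp. Res. B* 45.

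Tartar, L., 1979. Compensated compactness and applications to partial differential equations. In: *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium* IV. Pitman.

Vasseur, A., 2001. Strong traces for solutions of multidimensional scalar conservation laws. *Arch. Ration. Mech. Anal.* 160.

Zhang, H.M., 2002. A non-equilibrium traffic model devoid of gas-like behavior. *Transp. Res. B* 36.
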